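# A short proof of the copositivity criterion for cubic Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tavares, Terracini, Verzini and Weth proved that the system $-\Delta u_i=\sum_j\beta_{ij}u_j^2u_i$, with $\beta_{ii}\ge0$, has a nontrivial nonnegative entire solution whenever the matrix $(\beta_{ij})$ is not strictly copositive. They proved the converse in dimensions one and two. We give an elementary proof of this criterion. Existence follows by shooting for an ordinary differential equation along a single segment of initial data. Nonexistence follows by taking a weighted geometric mean of the components, and this also covers dimension three, where the converse was conjectured. We also reprove their existence theorem for the Neumann problem by direct minimization.

## 1. Introduction

Let $B=(\beta_{ij})$ be a real symmetric $n\times n$ matrix. Write
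$$b(z)=\sum_{i,j}\beta_{ij}z_iz_j,\qquad K=[0,\infty)^n,\qquad P=(0,\infty)^n .$$
The matrix $B$ is *strictly copositive* if $b>0$ on $K\setminus\{0\}$. We consider classical solutions of
$$-\Delta u_i=\sum_{j=1}^n\beta_{ij}u_j^2u_i,\qquad u_i\ge0,\qquad i=1,\dots,n. \tag{1}$$
A solution is *nontrivial* if some component is not identically zero.

**Theorem 1.**

(a) *If $\beta_{ii}\ge0$ for all $i$ and $B$ is not strictly copositive, then (1) has a nontrivial solution in $\mathbb R^N$, for every $N\ge1$.*

(b) *If $B$ is strictly copositive and $N\le3$, then (1) has no nontrivial solution in $\mathbb R^N$.*

**Theorem 2.** *Let $B$ be as in Theorem 1(a), and let $\Omega\subset\mathbb R^N$, $N\le3$, be a bounded domain. Then (1) has a nontrivial weak solution in $H^1(\Omega;\mathbb R^n)$ with homogeneous Neumann boundary conditions.*

In Theorem 2 the domain is understood to be regular enough for $H^1(\Omega)\hookrightarrow L^4(\Omega)$ to be compact; a Lipschitz boundary suffices. Such regularity is also implicit in [1], whose proof uses the Sobolev and Rellich embeddings for $H^1(\Omega)$.

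### Previous results

Theorem 1(a), Theorem 2, and Theorem 1(b) for $N\le2$ are due to Tavares, Terracini, Verzini and Weth [1, Theorems 1.1–1.3]. They deduce Theorem 1(a) from Theorem 2 by reflection. Their proof of Theorem 2 requires the Palais–Smale condition for a modified energy, an estimate near a degenerate saddle point, an $n$-dimensional linking construction, a Brouwer degree computation and the deformation lemma. I know of no other proof of either existence statement.

For $N\le 2$, they prove nonexistence by testing the $i$-th equation with $\varphi^2/u_i$, where $\varphi$ is a logarithmic cutoff. For two components and $N\le3$, Dancer, Wei and Weth [2] had proved it by showing that a linear combination $w$ of the components satisfies $-\Delta w\ge w^3$. An example in [1] shows that linear combinations do not suffice for three components. The case $N=3$, $n\ge3$ of Theorem 1(b) is conjectured there.

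Later, Quittner and Souplet [3] obtained optimal results for two components in low dimensions, using Pohozaev identities. Souplet [4] treated any number of components under strict copositivity, for nonlinearities of degree less than $N/(N-2)$. The cubic system in $\mathbb R^3$ is the excluded endpoint of that range. See [5, 6] for recent accounts.

### What is new

* **Theorem 1(a)** is proved using only basic ODE theory and the connectedness of a segment. No function spaces, critical point theory or degree theory appear.
* **Theorem 1(b)** is reduced to a scalar inequality by one pointwise computation, for all $n$ and all $N\le3$. This proves the three-dimensional conjecture of [1], of which I have not found an earlier proof.
* **Theorem 2** is proved by minimizing a weakly lower semicontinuous functional. No Palais–Smale condition, linking, degree or deformation is needed.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves Theorem 2 and depends only on Section 2.

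## 2. A reduction for the existence statements

We start with the same reduction as [1]. Let $B$ be as in Theorem 1(a). A solution of a subsystem, extended by zero components, solves the full system. We may therefore replace $B$ by a smallest principal submatrix that is not strictly copositive. Then $b>0$ on $\partial K\setminus\{0\}$.

Suppose that $b\ge0$ on $K$. Then $b(a)=0$ for some $a\in P$. This is an interior minimum, so $Ba=0$, and the constants $u_i=\sqrt{a_i}$ solve (1) and satisfy the Neumann condition. This case includes $n=1$, because $\beta_{11}\ge0$.

In proving Theorems 1(a) and 2 we may thus assume
$$n\ge2,\qquad b>0\ \text{ on }\partial K\setminus\{0\},\qquad b(a)<0\ \text{ for some }a\in P. \tag{2}$$
In particular, $\beta_{ii}=b(e_i)>0$ for all $i$.

## 3. Existence by shooting

It suffices to find a solution depending on one variable. For such functions, (1) reads
$$u''=-\nabla V(u),\qquad V(z)=\tfrac14\,b(z_1^2,\dots,z_n^2).$$
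By (2), Theorem 1(a) follows from the next proposition with $p=4$ and $d_i=\sqrt{a_i}$.

**Proposition 3.** *Let $V\in C^2(\mathbb R^n)$ be even in each variable and positively homogeneous of degree $p>2$. Suppose that $V\ge0$ on $\partial K$, that $V(e_1)>0$, and that $V(d)<0$ for some $d\in P$. Then $u''=-\nabla V(u)$ has a solution $u:\mathbb R\to P$.*

We use the classical shooting scheme with two open sets, as in [7]. A particle released from rest at $e_1$ leaves the cone $K$. A particle released at $d$ accelerates outward inside the cone. Some particle released in between does neither.

*Proof.* Let $S$ be the closed segment from $e_1$ to $d$. For $c\in S$, let $u:[0,T)\to\mathbb R^n$ be the maximal solution with $u(0)=c$ and $u'(0)=0$. Put
$$r=|u|,\qquad \kappa=\kappa(c)=\sqrt{2\max\{V(c),0\}}.$$

We record two facts. First, a component with a double zero vanishes identically, because reversing its sign gives a solution with the same Cauchy data at that point. Second, we have conservation of energy, $|u'|^2+2V(u)=2V(c)$, and Euler's identity, $u\cdot\nabla V(u)=pV(u)$. Since $|r'|\le|u'|$, these give, wherever $u\neq0$,
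$$2V(u)\le\kappa^2-(r')^2,\qquad rr''=|u'|^2-(r')^2-pV(u)\ge-pV(u). \tag{3}$$

Define
$$\begin{aligned}
A&=\{c\in S:\ \text{some component of }u\text{ takes a negative value}\},\\
Z&=\{c\in S:\ u([0,x_0])\subset P\text{ and }r'(x_0)>\kappa\text{ for some }x_0\in(0,T)\}.
\end{aligned}$$
Both sets are open in $S$, by continuous dependence on the initial data.

*Both sets are nonempty.* For $c=e_1$ we have $u=ye_1$, where $y''=-pV(e_1)|y|^{p-2}y$ and $y(0)=1$. This oscillator changes sign, so $e_1\in A$. For $c=d$ we have $\kappa=0$ and $r'(0)=0$, while $r''(0)>0$ by (3). Hence $d\in Z$.

*The sets are disjoint.* Let $c\in Z$, with $x_0$ as in the definition. Then $V(u(x_0))<0$ by (3). On any interval $[x_0,x_1)$ where $V(u)<0$, (3) shows that $r'$ increases, and hence that
$$2V(u)\le\kappa^2-r'(x_0)^2<0 .$$
So $V(u)$ cannot have a first zero after $x_0$. Since $V\ge0$ on $\partial K$, the solution never leaves $P$, and $c\notin A$.

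Since $S$ is connected, there is $c\in S\setminus(A\cup Z)$. We have $c\ne e_1$, so $c\in P$. As $c\notin A$, any zero of a component would be a double zero. Thus $u$ stays in $P$. As $c\notin Z$, it follows that $r'\le\kappa$, and so
$$|u(x)|\le|c|+\kappa x\qquad(0\le x<T). \tag{4}$$
By conservation of energy, $u'$ is also bounded on bounded intervals. Hence $T=\infty$, and the even extension of $u$ is the required solution. ∎

## 4. Nonexistence by a geometric mean

*Proof of Theorem 1(b).* Suppose that $u$ is a nontrivial solution. By adding dummy variables, we may assume $N=3$. By the strong maximum principle, each component is positive or identically zero. Principal submatrices of $B$ are strictly copositive, so we may discard the zero components.

Let $\mu$ minimize $b$ on the simplex $\{z\in K:\sum_i z_i=1\}$, and put $m=b(\mu)>0$. The derivative of $b$ at $\mu$ in the direction $e_j-\mu$ is nonnegative, which means that
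$$(B\mu)_j\ge m\qquad\text{for all }j.$$

Set $v=\prod_i u_i^{\mu_i}$, so that $0<v\le|u|$. Every positive $C^2$ function $f$ satisfies $\Delta f/f=\Delta\log f+|\nabla\log f|^2$. By convexity of $|\cdot|^2$,
$$\frac{\Delta v}{v}=\sum_i\mu_i\Delta\log u_i+\Big|\sum_i\mu_i\nabla\log u_i\Big|^2\le\sum_i\mu_i\frac{\Delta u_i}{u_i}=-\sum_j(B\mu)_ju_j^2\le-mv^2 .$$
Thus $v$ is a positive solution of $-\Delta v\ge mv^3$ in $\mathbb R^3$.

This is impossible by a classical result of Gidas [8], for which we include a proof. Let $\bar v(\rho)$ be the mean of $v$ over the sphere $|x|=\rho$, and put $y=\rho\bar v$. By Jensen's inequality,
$$y''=\rho\,\overline{\Delta v}\le-m\,y^3/\rho^2 .$$
So $y$ is positive and concave on $(0,\infty)$, and therefore nondecreasing. Hence
$$y'(\rho)\ge\int_\rho^\infty\frac{m\,y(s)^3}{s^2}\,ds\ge\frac{m\,y(\rho)^3}{\rho}.$$
This says that $(y^{-2})'\le-2m/\rho$, which forces $y^{-2}<0$ for large $\rho$, a contradiction. ∎

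This completes the proof of Theorem 1.

## 5. The Neumann problem by direct minimization

We need one algebraic fact. Facts of this kind are familiar in the theory of copositive matrices; compare [9].

**Lemma 4.** *Under (2), $b(z)>0$ for every nonzero $z\in\mathbb R^n\setminus(P\cup-P)$.*

*Proof.* If $z\in K\cup-K$, this is part of (2). Otherwise $z$ has coordinates of both signs, so the line $a+sz$ meets $\partial K$ at parameters $s_-<0<s_+$. The polynomial $s\mapsto b(a+sz)$ is negative at $0$ and nonnegative at $s_\pm$. It is therefore not concave, so its $s^2$-coefficient $b(z)$ is positive. ∎

We now minimize the maximum of the energy over separate rescalings of the components. This is a form of the componentwise Nehari method. That method relies on the positive definiteness of an interaction matrix, which in [10] comes from diagonal dominance. Here it comes from Lemma 4.

*Proof of Theorem 2.* Assume (2), and let $X=(H^1(\Omega)\setminus\{0\})^n$. For $u\in X$ and $t\in\mathbb R^n$, put
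$$Q_u(t)=\int_\Omega b(t_1u_1^2,\dots,t_nu_n^2),\qquad F(t,u)=2\sum_i t_i\int_\Omega|\nabla u_i|^2-Q_u(t),$$
and define
$$J(u)=\sup_{t\in K}F(t,u)\in[0,\infty].$$

**Step 1: $J$ has a nonnegative minimizer in $X$.** If the components of $u$ have disjoint supports, then $Q_u$ is diagonal and positive definite. Hence $\inf_X J<\infty$.

Replacing each $u_i$ by $\lambda_i|u_i|$, with $\lambda_i>0$, does not change $J$. So we may take a minimizing sequence whose terms satisfy $u_i\ge0$ and $\int_\Omega u_i^4=1$. For such functions,
$$J(u)\ge\sup_{s\ge0}F(se_i,u)=\frac1{\beta_{ii}}\Big(\int_\Omega|\nabla u_i|^2\Big)^2 .$$
The sequence is therefore bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^4$ to some nonnegative $u\in X$. For each $t\in K$, the functional $F(t,\cdot)$ is lower semicontinuous under this convergence, and so is the supremum $J$. Thus $u$ minimizes $J$.

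**Step 2: the quadratic form $Q_u$ is positive definite.** The minimizer $u$ is not constant. Otherwise, the choice $t_i=sa_i/u_i^2$ would give $F(t,u)=-s^2|\Omega|\,b(a)\to\infty$ as $s\to\infty$.

Hence, for $t\in P$, the linear term of $s\mapsto F(st,u)$ has a positive coefficient. This shows that $J(u)>0$. Since $J(u)<\infty$, it also shows that $Q_u(-t)=Q_u(t)>0$.

Now let $t\neq0$ lie outside $P\cup-P$. The vector $(t_iu_i(x)^2)_i$ then lies outside $P\cup-P$ for almost every $x$, and it is nonzero on a set of positive measure. Lemma 4 gives $Q_u(t)>0$.

Consequently $F(\cdot,u)$ has a unique maximizer $\tau$ in $K$, and $\tau\ne0$ because $J(u)>0$.

**Step 3: $w_i=\sqrt{\tau_i}\,u_i$ is a solution.** We use Danskin's argument for differentiating a maximum [11]. Fix $\varphi\in H^1(\Omega;\mathbb R^n)$ and put $u^\varepsilon=u+\varepsilon\varphi$. For small $|\varepsilon|$, we have $u^\varepsilon\in X$, and the forms $Q_{u^\varepsilon}$ are uniformly positive definite. So $F(\cdot,u^\varepsilon)$ has a maximizer $t^\varepsilon$ in $K$, which stays bounded as $\varepsilon\to0$. Every limit point maximizes $F(\cdot,u)$ in $K$, so $t^\varepsilon\to\tau$.

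By minimality of $u$,
$$F(t^\varepsilon,u^\varepsilon)=J(u^\varepsilon)\ge J(u)\ge F(t^\varepsilon,u).$$
The quotient $\big(F(t,u^\varepsilon)-F(t,u)\big)/\varepsilon$ is a polynomial in $(t,\varepsilon)$. At $t=t^\varepsilon$, it is nonnegative for $\varepsilon>0$ and nonpositive for $\varepsilon<0$. It therefore vanishes at $(\tau,0)$, that is,
$$\sum_i\tau_i\int_\Omega\Big(\nabla u_i\cdot\nabla\varphi_i-\sum_j\beta_{ij}\tau_ju_j^2u_i\varphi_i\Big)=0 .$$
Since $\varphi$ is arbitrary, this is the weak Neumann form of the $i$-th equation of (1) for $w$ whenever $\tau_i>0$. If $\tau_i=0$, then $w_i=0$ and the $i$-th equation holds trivially. Finally, $w\ge0$, and $w\not\equiv0$ because $\tau\neq0$. ∎

## 6. A complement: other powers

The shooting argument also gives the power-type extension of Theorem 1(a) in [1, Theorem 4.1]. The other power-type variants in [1, Section 4] are not treated here.

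**Corollary 5.** *Let $B$ be as in Theorem 1(a). For every $p>2$ and $N\ge1$, the system $-\Delta u_i=\sum_j\beta_{ij}u_j^{p/2}u_i^{p/2-1}$ has a nontrivial nonnegative solution in $\mathbb R^N$.*

*Proof.* The reduction of Section 2 applies, with the constant solution $u_i=a_i^{2/p}$. So assume (2), and put
$$V(z)=\tfrac1p\,b\big(|z_1|^{p/2},\dots,|z_n|^{p/2}\big),\qquad d_i=a_i^{2/p}.$$
If $p\ge4$, then $V\in C^2$ and Proposition 3 applies.

If $2<p<4$, define $V_\varepsilon$ for $0<\varepsilon\le1$ by replacing each $|z_i|^{p/2}$ with
$$g_i^\varepsilon(z)=z_i^2\,(z_i^2+\varepsilon|z|^2)^{p/4-1},\qquad g_i^\varepsilon(0)=0.$$
Then $V_\varepsilon$ is smooth away from $0$ and homogeneous of degree $p>2$, hence of class $C^2$. We have $\nabla g_i^\varepsilon\to\nabla|z_i|^{p/2}$ locally uniformly on $\{z_i\ne0\}$, and $|\nabla g_i^\varepsilon|\le C|z_i|^{p/2-1}$ uniformly in $\varepsilon$. Thus $V_\varepsilon\to V$ in $C^1_{\rm loc}(\mathbb R^n)$.

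For small $\varepsilon$, Proposition 3 applies to $V_\varepsilon$. Its proof gives even positive solutions $u_\varepsilon$ with $u_\varepsilon(0)\in S$. By (4) and the equation, they are bounded in $C^2$ on each compact interval. By the Arzelà–Ascoli theorem, a subsequence converges to a nonnegative solution of $u''=-\nabla V(u)$ on $\mathbb R$. The limit is nontrivial because $u(0)\in S$. ∎

## References

1. H. Tavares, S. Terracini, G. Verzini, T. Weth, *Existence and nonexistence of entire solutions for non-cooperative cubic elliptic systems*, Comm. Partial Differential Equations 36 (2011); arXiv:1007.3007.
2. E. N. Dancer, J. Wei, T. Weth, *A priori bounds versus multiple existence of positive solutions for a nonlinear Schrödinger system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010).
3. P. Quittner, Ph. Souplet, *Optimal Liouville-type theorems for noncooperative elliptic Schrödinger systems and applications*, Comm. Math. Phys. 311 (2012).
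4. Ph. Souplet, *Liouville-type theorems for elliptic Schrödinger systems associated with copositive matrices*, Netw. Heterog. Media 7 (2012).
5. P. Quittner, Ph. Souplet, *Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance*, arXiv:2407.04154.
6. F. Bian, H. Yang, *On the sharpness of a Liouville exponent in a competitive elliptic Schrödinger system*, arXiv:2611.11198.
7. H. Berestycki, P.-L. Lions, L. A. Peletier, *An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$*, Indiana Univ. Math. J. 30 (1981).
8. B. Gidas, *Symmetry properties and isolated singularities of positive solutions of nonlinear elliptic equations*, in Nonlinear Partial Differential Equations in Engineering and Applied Science, Dekker, 1980.
9. R. W. Cottle, G. J. Habetler, C. E. Lemke, *On classes of copositive matrices*, Linear Algebra Appl. 3 (1970).
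10. N. Soave, H. Tavares, *New existence and symmetry results for least energy positive solutions of Schrödinger systems with mixed competition and cooperation terms*, J. Differential Equations 261 (2016); arXiv:1412.4336.
11. J. M. Danskin, *The theory of max-min, with applications*, SIAM J. Appl. Math. 14 (1966).
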